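\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Quadratic Refinement without Spirals:\\
Chain-Unfolding Orthogonal Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Damian, Demaine, and Flatland proved that an orthogonal polyhedron of genus
zero with $n$ vertices can be unfolded without overlap, cutting only along its
vertex grid refined by $O(n^2)$ planes per grid interval. We give a short,
self-contained proof. The surface is divided into pieces that join end to end
in a chain, and each piece is laid in its own strip of the plane. The proof
never uses the genus, so the theorem holds for orthogonal polyhedra of every
genus.
\end{abstract}

\section{Introduction}

To \emph{unfold} a polyhedron is to cut its surface and lay it in the plane
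in one piece, with no overlap except at boundary points. It is unknown whether
all polyhedra can be unfolded; see~\cite{DO07} for background. Most progress
in the nonconvex case concerns \emph{orthogonal} polyhedra, those whose edges
are axis-parallel. The existing algorithms for this class depend on intricate
spiral paths. In this paper we obtain an unfolding by a simpler route.

\paragraph{Grid refinement.}
Cuts along edges do not suffice for orthogonal polyhedra~\cite{B98}, so
further cuts must be allowed. The \emph{grid planes} are the
axis-perpendicular planes that contain a vertex. An unfolding has
\emph{refinement} $k$ if its cuts lie in the grid planes and in at most $k$
parallel planes inserted between each two consecutive ones.

Damian, Flatland, and O'Rourke~\cite{DFO07} unfolded all genus-zero orthogonal
polyhedra with exponential refinement. Damian, Demaine, and
Flatland~\cite{DDF14} lowered this to quadratic using heavy-path
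decomposition, and Chang and Yen~\cite{CY15} lowered it to linear. Damian,
Demaine, Flatland, and O'Rourke~\cite{DDFO17} carried the linear bound to genus
two, leaving higher genus open. Some special classes of arbitrary genus need
only constant refinement~\cite{HCY19}.

The four general algorithms share one outline. They organize the surface into
a tree of bands and build a path that spirals around every band, turning so
that it flattens to a staircase. The path reverses at the leaves, by means of
a topological lemma that restricts the genus. It is then thickened, and the
remaining faces are hung from it. Even Chang and Yen's version
(see the account in~\cite[Sec.~2]{DDFO17}) must assign a spiraling direction
to each band, and must treat leaves, front children, back children, and the
root separately.

\paragraph{Our results.}
We prove the theorem of~\cite{DDF14}, without its hypothesis on the genus.

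\begin{theorem}\label{thm:main}
Every orthogonal polyhedron with $n$ vertices whose surface is a connected
$2$-manifold has an unfolding with refinement $O(n^2)$.
\end{theorem}

Our path makes progress \emph{across} the bands rather than around them.
Any piece of a band unrolls into a strip bounded by the band's two rims, so
pieces joined rim to rim cannot overlap, whatever their shapes. This removes
the spirals, their directions, the staircase condition, and the hanging of
faces. What remains is to find one closed curve that crosses everything. We
first find many disjoint curves that all cross one band, and then merge them
by shifting their connections in that band by one position. No lemma about
leaves is needed. We do not recover the linear bound known for genus at most
two. For genus three and higher, we know of no earlier general unfolding,
with any refinement.

Several ingredients are borrowed. Bands, rims, and beams are adapted
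from~\cite{DFO07}. The closest earlier proof is that of Chang and
Yen~\cite{CY15}, from which we take the idea of sending many strands to a root
band and joining them only there. Giving each piece its own strip is the
layout principle of vertex-unfolding~\cite{DEEHO01}. The merging step is a
combinatorial form of the classical Dehn twist~\cite[Ch.~3]{FM12}. We prove
everything that we use.

Section~\ref{sec:overview} reduces the theorem to three properties.
Section~\ref{sec:cycle} establishes the two combinatorial ones, and
Section~\ref{sec:complete} establishes the geometric one and bounds the
refinement.

\section{Overview of Chain-Unfolding}
\label{sec:overview}

Let $S$ be the surface of the polyhedron. The grid planes divide $S$ into
rectangles, called \emph{grid faces}. The $x$-axis points right and the
$z$-axis points up. A \emph{$y$-face} is a (maximal) face perpendicular to the
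$y$-axis.

\subsection{Bands and Beams}

Between consecutive $y$-perpendicular grid planes, $S$ consists of disjoint
tubes, each the product of a simple closed orthogonal curve and a
$y$-interval. Merge two tubes whenever they share an entire boundary curve.
The resulting maximal tubes are the \emph{bands}, and the two boundary curves
of a band are its \emph{rims}.

The rest of $S$ consists of the $y$-faces. Divide each of them into rectangles
by drawing vertical segments from its vertices through its interior until they
reach its boundary. These rectangles are the \emph{proper beams}. The top and
bottom sides of a proper beam are its \emph{ends}. An end has no vertex in its
relative interior, so it borders a single horizontal face and lies on a single
rim. We also regard an $x$-parallel grid edge shared by two rims as a
\emph{degenerate beam}, of height zero, with one end on each of the two rims.
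Thus every $x$-parallel grid edge of a rim belongs to exactly one beam end on
that rim.

A \emph{walk} is a sequence of crossings, alternately of a band from one rim
to the other and of a beam from one end to the other, in which each crossing
starts on the rim where the previous one finished.

\subsection{Wirings}

A \emph{wiring} consists of
\begin{itemize}
\item in each beam, some number (possibly zero) of side-by-side
  \emph{strands} running from one end to the other; and
\item in each band, a bijection between the strand endpoints on one rim and
  those on the other, which preserves their cyclic order around the band.
\end{itemize}
The order condition says exactly that the paired endpoints can be joined by
disjoint arcs across the band. The strands and arcs then form disjoint simple
closed curves on $S$, the \emph{cycles} of the wiring. The \emph{load} is the
largest number of arcs in a band. A wiring is \emph{covering} if every band
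contains an arc and every proper beam contains a strand. For example, a box has
one band and two beams, and an $x$-perpendicular section through its middle is
a covering wiring with one cycle and load two.

Let $m$ be the total number of bands and proper beams. We will choose a
\emph{root} band $b_0$ and establish the following.
\begin{enumerate}[(i)]
\item There is a covering wiring of load at most $4m$ in which every cycle
  crosses $b_0$.
\item Given a covering wiring of load at most $L$ in which every cycle crosses
  $b_0$, there is a covering wiring of load at most $L^2$ with a single cycle.
\item Given a covering wiring of load at most $K$ with a single cycle, there
  is an unfolding with refinement $2K$.
\end{enumerate}
Theorem~\ref{thm:main} follows because $m\le 3n$
(Section~\ref{sec:analysis}).

\section{Constructing a Single Cycle}
\label{sec:cycle}

\subsection{Root and Exits}
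\label{sec:exits}

In the grid plane of least $y$, the surface is a polygonal region bounded by
disjoint rims. Take a leftmost vertical side of this region. Let $r_0$ be its
rim, let $b_0$ be the band of $r_0$, and let $f$ be the beam along this side.
The ends of $f$ lie on the two adjacent sides of the region, so \emph{both
ends of $f$ are on~$r_0$}.

Call a band \emph{good} if a crossing of it, in either direction, can be
continued to a walk that finishes by crossing $b_0$ toward $r_0$. We claim
that all bands are good.

Intersect $S$ with the planes midway between consecutive $x$-perpendicular
grid planes, and call the resulting closed curves \emph{loops}. A loop,
followed in either direction, is a closed walk. A loop through $f$ crosses
$b_0$ away from $r_0$ just after $f$, and toward $r_0$ just before returning
to~$f$. Hence $b_0$ is good. Call a loop good if it meets a good band. Every
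band on a good loop is good, since we can follow the loop from it in either
direction. So a band and a loop that meet are both good or both bad. Each grid
face lies in a band or meets a loop, and we give it the same status.

Two grid faces that share a $y$-parallel edge lie in one band, and two that
share an $x$-parallel edge meet one loop. Therefore every grid edge separating
a good face from a bad one is vertical. If there were such edges, the status
would change exactly once as we went around the top endpoint of a highest one,
which is impossible. Since $S$ is connected, the claim follows.

For each rim $r\ne r_0$, choose a shortest walk that starts by crossing the
band of $r$ toward $r$ and finishes by crossing $b_0$ toward $r_0$. The beam
end through which it first leaves $r$ is the \emph{exit} of $r$. A walk
\emph{follows the exits} if, whenever it has crossed a band toward a rim $r$,
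it stops if $r=r_0$ and otherwise leaves through the exit of $r$. Each such
step reduces the length of the shortest remaining walk. So a walk that follows
the exits does stop, and it crosses each band at most once in each direction.

\subsection{Routing to the Root}

We now prove~(i). Place one strand in each proper beam and, for each band, one
strand in some beam that has an end on one of its rims. These $m$ \emph{seeds}
ensure that the wiring will be covering.

From each of the $2m$ seed endpoints, start a walk that crosses the adjacent
band and follows the exits. Each time one of these walks crosses a beam, add to
that beam a strand directed along the walk. Finally, add $m$ \emph{extra}
strands to $f$. Within each beam, arrange the strands so that those with the
same direction are consecutive. Call the seed endpoints and the heads of
directed strands \emph{incoming}. Call the tails of directed strands and the
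endpoints of extra strands \emph{outgoing}.

Consider a band with rims $r$ and $r'$, and suppose that $a$ of our walks cross
it toward $r$ and $a'$ cross it toward $r'$. Then $r$ has $a$ outgoing and $a'$
incoming endpoints, while $r'$ has $a$ incoming and $a'$ outgoing endpoints.
This holds for the root too: the $2m$ walks that stop at $r_0$ are accounted
for by the $2m$ endpoints of the extra strands. So both rims have $a+a'\le 4m$
endpoints.

In $b_0$, take any bijection that preserves cyclic order. In any other band,
the outgoing endpoints on a rim lie side by side in its exit. They form an
interval in the cyclic order, \emph{and hence so do the incoming endpoints},
being its complement. Going around the band, we therefore see $a$ outgoing and
then $a'$ incoming endpoints on $r$, and $a$ incoming and then $a'$ outgoing
endpoints on $r'$. Pair them in this order. Every incoming endpoint is then
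paired with an outgoing one.

Now follow a cycle from an incoming endpoint into its band. Unless this band
is $b_0$, the cycle leaves through the exit of the opposite rim, along a
directed strand, and arrives at another incoming endpoint. It thus follows
the exits until it enters $b_0$, as it eventually must. Every strand either
has an incoming endpoint or is an extra strand ending on $r_0$. So every cycle
crosses $b_0$, which proves~(i).

\subsection{Merging the Cycles}

For~(ii), let $w(C)$ be the number of times that cycle $C$ crosses $b_0$, so
that $1\le w(C)\le L$. Replace each $C$ by $w(C)$ parallel copies. Viewed from
outside the polyhedron, the copies keep their left-to-right order all along
$C$. The load is now at most $L^2$, and each old arc in $b_0$ has become a
\emph{block} of parallel arcs.

Number the endpoints on the two rims of $b_0$ cyclically so that $p_i$ is
paired with $q_i$, and then pair $p_i$ with $q_{i+1}$ instead. Choose the
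direction of numbering so that a traveler crossing from the $p$'s to the $q$'s
is moved one position to the left. A traveler crossing the other way goes from
index $i+1$ to index $i$ while facing the opposite direction, and so is also
moved one position to the left.

Suppose the traveler has just crossed $b_0$ toward $r_0$ and is in the
rightmost position of a block $B$, belonging to the old cycle $C$. A full lap
of $C$ from here crosses $b_0$ exactly $w(C)$ times, the last time at $B$. The
first $w(C)-1$ crossings move the traveler from the rightmost copy of $C$ to
the leftmost. The last one moves the traveler to the rightmost position of the
next block to the left of $B$, again having just crossed toward $r_0$. The
argument now repeats from that block.

In this way the traveler starts a lap from every block, and so makes a full
lap alongside every old cycle. The traveler's cycle therefore crosses every
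band and every proper beam. Keeping only this cycle proves~(ii).

\section{Completing the Unfolding}
\label{sec:complete}

For~(iii), divide every interval between consecutive grid planes into $2K$
equal parts, and call the resulting rectangles of $S$ \emph{cells}. We draw
the cycle through the cells, enlarge its parts into pieces, and lay out the
pieces in order.

\subsection{Drawing the Cycle}

A beam has at most $K$ strands and is at least $2K$ columns wide. Assign its
strands to distinct columns, in order. (In a degenerate beam a column is a
single cell edge.) Each strand endpoint becomes a cell edge on a rim, which we
call a \emph{port}.

A band is a cylindrical array of cells, with at least $2K$ rows parallel to its
rims and at least $8K$ columns. It has $k\le K$ pairs of ports, which we must
join by disjoint paths of cells. Think of $k$ tokens that advance row by row
from one rim to the other. In each row we let one token slide sideways through
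unoccupied columns. The tokens then trace disjoint paths.

If two placements of the tokens have the same linear order, read from some
seam between two columns, then $k$ rows suffice to pass from one to the other.
First slide the tokens that must move to a lower column, lowest first, and then
those that must move to a higher column, highest first. No token is ever
blocked.

The initial and final placements have the same cyclic order. So there are seams
$\sigma$ and $\tau$ such that the initial placement read from $\sigma$ and the
final placement read from $\tau$ have the same linear order. Some run of $k$
consecutive columns is interrupted by neither seam. Move the tokens into this
run using $\sigma$, and from there to their final columns using $\tau$. This
takes at most $2K$ rows.

\subsection{Laying Out the Chain}

Every band and proper beam now contains a nonempty family of disjoint paths of
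cells. As long as one of them has an unused cell, attach an unused cell to a
used neighbor across an edge interior to that band or beam. Each path grows
into a tree of cells, called a \emph{piece}, and the pieces partition the cells
of $S$.

A piece of a band unrolls into an infinite strip whose two boundary lines
correspond to the rims. It does not overlap itself, because wrapping the strip
back around the band sends its cells to distinct cells of the band. Its two
ports lie on opposite boundary lines. A piece of a proper beam is already flat,
and it likewise lies in a strip with one port on each boundary line.

The single cycle puts all the pieces in a cyclic order, in which consecutive
pieces share a port. Keep the pieces joined at all these ports but one, keep
the attachments within each piece, and cut all other cell edges. What remains
is a chain of pieces. Lay it flat, outer side up. Each piece begins on the line
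where its predecessor's strip ends, and lies on the other side of that line.
The pieces therefore occupy successive parallel strips with disjoint interiors,
so no two overlap. This proves~(iii).

\subsection{Refinement Analysis}
\label{sec:analysis}

It remains to bound $m$. The left side of a proper beam contains a vertex:
either it contains a dividing segment together with the vertex it was drawn
from, or it is an entire edge of the $y$-face. A vertex lies on the left sides
of at most two proper beams, so there are at most $2n$ of them.

Every rim also contains a vertex. Otherwise, each corner of the rim would be
interior to a $y$-parallel edge of the polyhedron. Each side of the rim would
then start in the interior of a face, and would stay there until the next
corner, since it could first meet the boundary of that face earlier only at a
vertex. The whole tube would thus continue past the rim, contrary to the
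maximality of bands. A vertex lies on at most two rims, one from each side of
its $y$-perpendicular plane. Hence there are at most $2n$ rims, and at most $n$
bands.

So $m\le 3n$. By (i) and~(ii), there is a covering wiring with a single cycle
and load at most $(12n)^2$. By~(iii), the polyhedron unfolds with refinement
$288n^2$. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

An orthogonal polyhedron can be unfolded as soon as one simple closed curve
crosses all of its bands and proper beams, and such a curve exists with
quadratic load in every genus. The bound is quadratic only because of the
copies made when merging cycles. A merging step that increased the load by a
constant factor would extend the linear bound of~\cite{CY15,DDFO17} to every
genus. To our knowledge, the conjecture of~\cite{DDF14} that constant
refinement suffices remains open even in genus zero.

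\end{document}
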